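\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\sO}{\mathcal O}
\newcommand{\sE}{\mathcal E}
\newcommand{\sN}{\mathcal N}
\newcommand{\sM}{\mathcal M}
\newcommand{\sD}{\mathcal D}
\newcommand{\sW}{\mathcal W}
\newcommand{\ab}{{\rm ab}}
\newcommand{\an}{{\rm an}}
\newcommand{\tor}{{\rm tor}}
\newcommand{\geom}{{\rm geom}}
\newcommand{\spl}{{\rm sp}}
\newcommand{\Fr}{{\rm Fr}}
\newcommand{\Spec}{{\rm Spec}}

\title[Finite and infinite torsion]{Finite and infinite torsion in abelian fundamental groups over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Abelian \'etale fundamental group, local fields, Artin--Schreier coverings, shtukas}
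\subjclass[2020]{Primary 14G20; Secondary 14F35, 14G17, 11G09.}

\begin{document}

\begin{abstract}
Over a local field of characteristic $p>0$, we show that the abelian fundamental group of every variety, however singular, has finite prime to $p$-torsion. Its whole torsion subgroup is finite if the variety is proper over an affine one. In contrast, for every such field and in every dimension at least three, we construct a smooth quasi-projective variety whose abelian fundamental group has infinite $p$-torsion.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Class field theory describes the abelianized \'etale fundamental group $\pi_1^{\ab}(X)$ of a variety in terms of cycles. Over a local field, control of the torsion in this group is what allows one to pass from statements modulo $n$ to integral statements. In this paper, we ask how generally this torsion is finite in positive characteristic.

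For a geometrically connected scheme $X$ over a field $k$, let $\pi_1^{\ab}(X)^{\geom}$ be the kernel of $\pi_1^{\ab}(X)\to G_k^{\ab}$. Suppose first that $X$ is smooth and projective. Katz and Lang \cite{KL} proved that this kernel is finite if $k$ is finite. If $k$ is local, Yoshida \cite{Yos} proved that it is the sum of a finite group and $\widehat{\Z}^r$. Gupta, Krishna and Rathore \cite{GKR} treated open subsets of such varieties, away from the characteristic. For recent results on the prime to $p$-part over finitely generated fields, see \cite{Ste}.

The closest earlier result is due to Gupta and Rathore \cite[Theorem~1.1]{GR}. For $X$ regular and geometrically integral over a local field of characteristic $p>0$, they show that $\pi_1^{\ab}(X)_{\tor}$ is finite if $X$ is projective, and that its prime to $p$-part is finite if $X$ is quasi-projective. For normal projective $X$, they obtain finiteness one prime at a time \cite[Proposition~4.4]{GR}. This raises two questions: whether regularity is needed, and whether the $p$-torsion must really be excluded in the quasi-projective case. We answer both.

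\begin{thm}\label{thm:A}
Let $k$ be a local field of characteristic $p>0$ and let $X$ be a connected separated scheme of finite type over $k$.
\begin{enumerate}
\item The prime to $p$-torsion subgroup of $\pi_1^{\ab}(X)$ is finite.
\item The group $\pi_1^{\ab}(X)_{\tor}$ is finite in each of the following cases.
\begin{enumerate}
\item $X$ is proper over an affine $k$-scheme of finite type.
\item $\dim X\le 1$.
\item $X$ is a normal surface with a regular function which is transcendental over $k$.
\end{enumerate}
\item Assume that $X$ is geometrically connected and let $r$ be the first Betti number of its Berkovich analytification. Then the prime to $p$-part of $\pi_1^{\ab}(X)^{\geom}$ is the sum of a finite group and $\prod_{l\ne p}\Z_l^r$. If $X$ is proper, then $\pi_1^{\ab}(X)^{\geom}\cong F\oplus\widehat{\Z}^r$ with $F$ finite.
\end{enumerate}
\end{thm}

Since (2) covers both proper and affine varieties, one might expect the torsion to be finite always. Our main result is that this is false, even for smooth varieties.

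\begin{thm}\label{thm:B}
Let $k$ be any local field of characteristic $p>0$ and let $d\ge3$. There exist a smooth geometrically integral quasi-projective $k$-variety $X$ of dimension $d$ with $H^0(X,\sO_X)=k$, and a smooth projective curve $B$, such that
\[
\pi_1^{\ab}(X)\cong\pi_1^{\ab}(B)\oplus\Gamma ,
\]
where $\Gamma$ is an infinite group killed by $p$ (by $4$ if $p=2$). In particular, $\pi_1^{\ab}(X)$ has infinitely many elements of order $p$.
\end{thm}

We do not know whether infinite torsion occurs in dimension two. By Theorem~\ref{thm:A}, a normal surface with this property could have only constant functions.

\subsection{Application}
In characteristic $p$, a non-constant regular function gives infinitely many Artin--Schreier coverings. Our construction shows that such an infinite family can exist without any function.

\begin{cor}\label{cor:C}
For every prime $p$, there is a smooth quasi-projective threefold over an algebraically closed field of characteristic $p$ which has only constant regular functions and infinitely many \'etale $\Z/p$-coverings.
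\end{cor}

\subsection{Idea of the proofs}
In Section~\ref{sec:prime}, we show that, up to finite groups, the characters of order prime to $p$ come from the base field and from topological coverings of the Berkovich space. This can be tested at points, so it descends along alterations whatever the singularities are. For a comparison of this kind with $\Q_l$-coefficients, see Berkovich \cite{Ber00}. In Section~\ref{sec:p}, we control the $p$-primary torsion by the Frobenius invariants of $H^1(X,\sO_X)$.

The threefold of Theorem~\ref{thm:B} is a two-dimensional unipotent group scheme over $B$. We obtain it from a shtuka in the sense of Drinfeld \cite{Dri}, much as Anderson \cite{And} obtains a $t$-module from a $t$-motive. A self-duality of the shtuka gives infinitely many quadratic characters of this group. This is akin to the pairing between a Drinfeld module and its adjoint \cite{Poo}. The negativity of a Hodge bundle rules out characters of degree greater than two, and so bounds the order of every character which is trivial on the zero section.

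The shtuka is written down in Section~\ref{sec:shtuka}. It is modelled on the universal family over a modular curve of $\mathcal D$-elliptic sheaves \cite{LRS}; equations for some such curves appear in \cite{Pap}. We verify its properties directly and use no modular interpretation. Theorem~\ref{thm:B} is proven in Section~\ref{sec:inf}.

\subsection{Notations}
Throughout, $k$ is a local field of characteristic $p>0$. For an abelian group $H$, we write $H[n]$, $H\{p\}$ and $H\{p'\}$ for its $n$-torsion, $p$-primary torsion and prime to $p$-torsion. We put $(\Q/\Z)'=(\Q/\Z)\{p'\}$. The absolute Frobenius is denoted by $\Fr$, and $H^{\tau}$ is the group of fixed elements of an endomorphism $\tau$. Cohomology of schemes with torsion constant coefficients is \'etale cohomology.

\section{Prime to $p$-primary torsion}\label{sec:prime}

In this section, $X$ is separated, of finite type and geometrically connected over $k$. We let $\Lambda=(\Q/\Z)'$, and we also allow $\Lambda=\Q/\Z$ if $X$ is proper. We write $H^1(X)=H^1(X,\Lambda)$. This group contains $H^1(k)$.

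Let $X^{\an}$ be the Berkovich analytification, $|X^{\an}|$ its topological space and $r$ the rank of $H^1(|X^{\an}|,\Z)$. We call $\chi\in H^1(X)$ \emph{split} if it vanishes over the completed residue field $\mathcal H(x)$ of every $x\in X^{\an}$. Split classes form a subgroup $H^1_{\spl}(X)$ and are preserved by pull-back.

\begin{lem}\label{lem:split}
The group $H^1_{\spl}(X)$ is the sum of $\Lambda^r$ and a finite group.
\end{lem}
\begin{proof}
Let $\Z/n\subset\Lambda$. We have $H^1(X,\Z/n)=H^1(X^{\an}_{\text{\'et}},\Z/n)$, by \cite[\S7.5]{Ber93} if $p\nmid n$ and by GAGA \cite[\S3.4]{Ber90} if $X$ is proper. The first direct image of $\Z/n$ under $X^{\an}_{\text{\'et}}\to|X^{\an}|$ has stalks $H^1(\mathcal H(x),\Z/n)$ by \cite[Proposition~4.2.4]{Ber93}. The Leray spectral sequence therefore gives $H^1_{\spl}(X)[n]=H^1(|X^{\an}|,\Z/n)$. Passing to the limit, we get an exact sequence
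\[
0\to H^1(|X^{\an}|,\Z)\otimes\Lambda\to H^1_{\spl}(X)\to H^2(|X^{\an}|,\Z)_{\tor}.
\]
The analytification of a quasi-projective scheme has the homotopy type of a finite simplicial complex \cite[Chapter~14]{HL}. Using a finite affine cover of $X$, we see that the groups $H^i(|X^{\an}|,\Z)$ are finitely generated. The lemma follows.
\end{proof}

\begin{lem}\label{lem:smooth}
Let $W$ be a smooth connected projective $k$-variety with a rational point, whose Albanese variety $J$ has split semistable reduction. Let $U\subset W$ be dense and open, with $U=W$ if $\Lambda=\Q/\Z$. Then $H^1(k)+H^1_{\spl}(U)$ has finite index in $H^1(U)$.
\end{lem}
\begin{proof}
The map $H^1(W)\to H^1(U)$ has finite cokernel by \cite[Lemmas~2.1 and~2.4]{GR}, so we can assume $U=W$. Let $\rho$ be the toric rank of $J$. By \cite[Theorem~1.1]{Yos}, the group $H^1(W)/H^1(k)$ is the sum of $\Lambda^\rho$ and a finite group. The space $|J^{\an}|$ is homotopy equivalent to a real torus of dimension $\rho$ by \cite[\S6.5]{Ber90}, so $H^1_{\spl}(J)\cong\Lambda^\rho$. This group meets $H^1(k)$ trivially, as one sees at the origin. The Albanese map is surjective on geometric fundamental groups \cite[Lemma~5]{KL}. Hence $H^1_{\spl}(J)$ injects into $H^1(W)/H^1(k)$, necessarily with finite cokernel.
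\end{proof}

We now pass to arbitrary $X$.

\begin{prop}\label{prop:index}
The subgroup $H^1(k)+H^1_{\spl}(X)$ has finite index in $H^1(X)$.
\end{prop}
\begin{proof}
The quotient is a subquotient of $H^1(X_{\bar k},\Lambda)$, whose $n$-torsion is finite for all $n$. It thus suffices to show that the quotient has finite exponent. For this we may replace $k$ by a finite extension $k'$. Indeed, the trace for $X_{k'}\to X$ commutes with base change, so it preserves constant classes and split classes, and its composition with the pull-back is $[k':k]$.

By de Jong's theorem \cite[Theorem~4.1]{dJ} and semistable reduction, we can then assume that every irreducible component $X_i$ of $X$ has an alteration $U_i\to X_i$ with $U_i$ as in Lemma~\ref{lem:smooth}. We can also assume that every non-empty $X_i\cap X_j$ has a rational point. By noetherian induction, there is an integer $a$ such that every point of $X_i$ has a preimage in $U_i$ of residue degree at most $a$. The same then holds for $U_i^{\an}\to X_i^{\an}$. Let $b$ be a common multiple of the indices in Lemma~\ref{lem:smooth}.

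Given $\chi\in H^1(X)$, choose $\eta_i\in H^1(k)$ such that $b\chi-\eta_i$ is split on $U_i$. By restriction and corestriction, $a!\,(b\chi-\eta_i)$ is split on $X_i$. Evaluating at a rational point, we get $a!\,\eta_i=a!\,\eta_j$ whenever $X_i$ meets $X_j$. Since $X$ is connected, $a!\,b\chi-a!\,\eta_1$ is split on $X$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}(1) and (3)}
The group $H^1(k)\cap H^1_{\spl}(X)$ is killed by the degree of a closed point, so it is finite by Lemma~\ref{lem:split}. By Proposition~\ref{prop:index}, the group $H^1(X)/H^1(k)$ is therefore the sum of $\Lambda^r$ and a finite group. Its Pontryagin dual gives (3). A connected $X$ is geometrically connected over a finite extension of $k$, and $G_k^{\ab}$ has finite torsion for every local field $k$. Thus (3) implies (1). \qed

\section{$p$-primary torsion}\label{sec:p}

For an $\F_p$-scheme $X$, we let $\Phi(X)=H^1(X,\sO_X)^{\Fr}$.

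\begin{lem}\label{lem:crit}
If $X$ is connected and noetherian and $\Phi(X)$ is finite, then $\pi_1^{\ab}(X)\{p\}$ is finite.
\end{lem}
\begin{proof}
Write $H^1(X,\Q_p/\Z_p)=D\oplus H$ with $D$ divisible and $H$ reduced. Consider the Artin--Schreier sequence $\sO(X)\to H^1(X,\Z/p)\to\Phi(X)\to0$. The class of $f\in\sO(X)$ lifts to a $\Z_p$-valued character, given by the Witt vector $(f,0,0,\dots)$. Hence it lies in $D$, and $H[p]$ is a quotient of $\Phi(X)$. A reduced $p$-group with finite $p$-torsion is finite. The lemma follows because the dual of $D$ is torsion-free.
\end{proof}

The next lemma is well known, and we include the short proof.

\begin{lem}\label{lem:fixed}
Let $M$ be a finitely generated module over a noetherian $\F_p$-algebra and let $\tau$ be a $p$-linear endomorphism of $M$. Then $M^\tau$ is finite.
\end{lem}
\begin{proof}
Over a field, fixed vectors which are independent over $\F_p$ are linearly independent, so the claim holds. In general, if $e\in M^\tau$ lies in $\mathfrak pM_{\mathfrak p}$, then $e=\tau^ne\in\mathfrak p^{p^n}M_{\mathfrak p}$ for all $n$, and so $e=0$ in $M_{\mathfrak p}$. Thus $M^\tau$ injects into the product of the groups $(M\otimes\kappa(\mathfrak p))^\tau$ over the finitely many associated primes of $M$.
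\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}(2)}
By part (1) and Lemma~\ref{lem:crit}, it suffices to show that $\Phi(X)$ is finite. In case (a), this follows from Lemma~\ref{lem:fixed} and the coherence of higher direct images. In case (b), the same lemma applies, since $H^1(X,\sO)$ is a quotient of $H^1(\overline X,\sO)$ for a compactification $\overline X$ of dimension at most one.

We turn to (c). The group $\Phi$ depends only on the perfection. It maps injectively under field extensions and under resolution of a normal surface. We can therefore work over $\bar k$ and assume that $X=\overline X\setminus D$, where $\overline X$ is a smooth projective surface, $D$ is a divisor, and the given function extends to a morphism $\overline X\to\mathbb P^1$. Then $D$ contains a full fibre of its Stein factorization. Let $X'$ be the union of $X$ and the negative definite connected components of $D$.

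We claim that $X'$ is proper over an affine variety. By Zariski's lemma, a vertical connected component of $D$ is either negative definite or a full fibre. This proves the claim if $D$ is vertical. Otherwise $\overline X\setminus X'$ is connected and contains a fibre and a horizontal curve, so its intersection matrix has a positive eigenvalue. By the Perron--Frobenius theorem, it is the support of an effective divisor having positive degree on each of its components. This divisor is ample on its base locus, hence semiample by the Zariski--Fujita theorem \cite{Fuj}. The claim follows, and so $\Phi(X')$ is finite.

By \cite[Corollary~6.12]{Art}, we can contract $X'\setminus X$ to finitely many points $y$ of a normal algebraic space $Y$. We have $H^1(Y,\sO)\subset H^1(X',\sO)$ and an exact sequence
\[
0\to H^1(Y,\sO)\to H^1(X,\sO)\to\textstyle\bigoplus_y H^2_{\mathfrak m_y}(\widehat{\sO}_{Y,y}).
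\]
The modules on the right are artinian. In such a module, the intersection of the images of the powers of $\Fr$ is finite-dimensional over $\bar k$ by \cite[Theorem~1.12]{HS}. Both outer terms thus have finitely many fixed elements, and $\Phi(X)$ is finite. \qed

\section{A shtuka over a projective curve}\label{sec:shtuka}

From now on, $K$ is the perfect closure of $k$. Unadorned products of schemes, and tensor products of rings, are over $\F_p$.

\subsection{The coefficient curve}
Let $C$ be the smooth projective curve over $\F_p$ given by
\[
w^2=s\quad(p\text{ odd}),\qquad w^2+w=s+s^{-1}\quad(p=2).
\]
Let $\iota$ be the involution of the double cover $s\colon C\to\mathbb P^1$, and write $\bar c=\iota(c)$. The cover is ramified at the points $c_0,c_\infty$ above $0,\infty$. It has two rational points $o,\bar o$ above $1$. For any $\F_p$-scheme $S$, let $\sigma=\Fr_S\times{\rm id}$ on $S\times C$, and likewise on $S\times C^m$. We write $c^{(n)}$ for the point obtained from $c$ by raising its coordinates to the power $p^n$.

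\begin{lem}\label{lem:lambda}
There are $P,z\in C(K)$, with $\theta:=1/s(z)$ transcendental over $\F_p$, and $\lambda\in K(C)$, such that
\[
{\rm div}(\lambda)=[P^{(1)}]-[P]+3[c_\infty]-[c_0]-[\bar o]-[\bar z],\qquad
\lambda\,\iota(\lambda)\,\delta=\sigma(h)/h .
\]
Here $\delta=-s(1-s)(1-\theta s)$. For $p$ odd, $P=c_\infty$ and $h=1$. For $p=2$, the point $P$ is transcendental and $h=s-s(P)$.
\end{lem}
\begin{proof}
For $p$ odd, let $w(o)=1$, choose a transcendental $a\in K$, and take $w(z)=1/a$ and $\lambda^{-1}=w(1+w)(1+aw)$.

For $p=2$, the curve $C$ is elliptic and $C(k)$ is uncountable. Choose a transcendental $P$. There is a unique $\bar z$ for which the displayed divisor is principal. It is transcendental because $\Fr-1$ is an isogeny. The two sides of the second identity have the same divisor, and we can rescale $\lambda$ to make them equal, since $K=K^2$.
\end{proof}

As $\theta$ is transcendental, the points $o,\bar o,z^{(n)},\bar z^{(n)}$ $(n\in\Z)$ are pairwise distinct. We call them the \emph{special} points.

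\subsection{The base curve}
Let $B$ be the smooth projective curve over $K$ given by
\begin{equation}\label{eqn:B}
u^{p+1}=\frac{x-\theta}{x(x-1)}.
\end{equation}
The map $x$ is totally ramified at the points $b_0,b_1,b_\theta,b_\infty$ above $0,1,\theta,\infty$. So $B$ is geometrically connected, and ${\rm div}(u)=b_\theta+b_\infty-b_0-b_1$. We put
\[
U_0=B\setminus\{b_0,b_\infty\},\quad U_1=B\setminus\{b_1,b_\theta\},\quad v=-xu,\quad y=xu^{p+1}=\frac{x-\theta}{x-1}.
\]
The matrices
\[
g_a(\xi)=\begin{pmatrix}1&\xi\\ as/\xi&1\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\ s&0\end{pmatrix}
\]
satisfy $Jg_a(\xi)=g_a(a/\xi)J$. We define
\[
g=g_1(u),\qquad T_0=g\,g_\theta(v)J,\qquad T_1=g^{-1}T_0\,\sigma(g)=g_\theta(v)g_1(u^{-p})J .
\]

\begin{lem}\label{lem:matrix}
The matrix $T_i$ has entries in $\sO(U_i)[s]$ and determinant $\delta$. Over the local rings of $\mathbb P^1_{K(B)}$ at $s=0$, $1$ and $\infty$, the matrix $T_0\,\sigma(T_0)$ is an invertible matrix times $s$, $1-s$ and $s^3$, respectively.
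\end{lem}
\begin{proof}
Multiplying out, we find
\begin{align*}
T_0&=\begin{pmatrix}1-\theta s/x&u(1-x)\\ s(1-\theta/x)/u&1-sx\end{pmatrix}J,\\
T_1&=\begin{pmatrix}1-sy&(1-y)/u^{p}\\ su^p(1-\theta/y)&1-\theta s/y\end{pmatrix}J.
\end{align*}
The function $x$ is a unit on $U_0$ and $y$ is a unit on $U_1$. The functions $1-x$, $1-\theta/x$, $1-y$, $1-\theta/y$ vanish to order $p+1$ at $b_1,b_\theta,b_\infty,b_0$, respectively. This gives the first assertion.

In view of the determinant, the second assertion follows once we show that $T_0\sigma(T_0)$ vanishes at $s=0,1$ and that $s^{-4}T_0\sigma(T_0)$ vanishes at $s=\infty$. At $s=0$, the matrix $T_0$ is strictly upper triangular. At $s=\infty$, the matrix $s^{-2}T_0$ is strictly lower triangular. At $s=1$, we have $g=(1,u^{-1})^t(1,u)$, and \eqref{eqn:B} gives
\[
(1,u)\,g_\theta(v)J\,(1,u^{-p})^t=(1-\theta/x)u^{-p}+u(1-x)=0.
\]
Hence $T_0\sigma(g)=0$ at $s=1$, which completes the proof.
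\end{proof}

\subsection{The shtuka}
The scheme $B\times C=B\times_KC_K$ is a smooth surface over $K$. For $c\in C(K)$, let $B_c$ be the curve $B\times_K\{c\}$ on it. The operator
\[
\tau=\lambda T_0\,\sigma
\]
acts on column vectors of rational functions on $B\times C$. If $\sE$ is a rank two vector bundle inside the sheaf of such vectors, we let $\tau\sE\cong\sigma^*\sE$ be the bundle generated by the images of its local sections.

\begin{prop}\label{prop:shtuka}
There is such a bundle $\sE$ with the following properties.
\begin{enumerate}
\item We have $\tau\sE\subset\sE$ near $B_o$ and $B_z$, and $\tau\sE\supset\sE$ near $B_{\bar o}$ and $B_{\bar z}$. In each case, the quotient is a line bundle on the curve. Elsewhere $\tau\sE=\sE$.
\item We have $\tau^2\sE=\sE(-B_o)$ near $B_o$ and $\tau^2\sE=\sE(B_{\bar o})$ near $B_{\bar o}$.
\item The images of $\tau\sE$ in $\sE|_{B_z}$ and of $(\tau\sE)(-B_{\bar z})$ in $\sE|_{B_{\bar z}}$ are line subbundles of degree $1-p$.
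\item Over $\{s\neq0,1,\infty\}$, the bundle $\sE\otimes\iota^*\sE$ has a non-zero section fixed by $\tau\otimes\iota^*\tau$.
\end{enumerate}
\end{prop}
\begin{proof}
A reflexive sheaf on $B\times C$ is locally free, and inclusions between such sheaves can be checked in codimension one. Let $\sE_0$ be the reflexive sheaf whose stalks in codimension one are $\sO^2$, with four exceptions. Along $\{b_0\}\times C$ and $\{b_\infty\}\times C$, we take $g\sO^2$. Along $B_{c_0}$ and $B_{c_\infty}$, we take $\sO^2+\tau\sO^2$. Over $\{s\ne0,1,\infty\}$, the bundle $\sE_0$ is thus glued by $g$ from trivial bundles over $U_0$ and $U_1$, and $\tau=\lambda T_i\sigma$ in the $i$-th trivialization. We let $\sE=\sE_0(B_P)$. This twist cancels the term $[P^{(1)}]-[P]$ of ${\rm div}(\lambda)$.

Lemmas~\ref{lem:lambda} and~\ref{lem:matrix} give $\tau^2\sO^2=\sO^2$ along $B_{c_0}$ and $B_{c_\infty}$. Hence $\tau\sE=\sE$ there. The same lemmas give (2) and the rest of (1), since $\delta$ has simple zeros at $o,\bar o,z,\bar z$, while $\lambda$ contributes simple poles at $\bar o,\bar z$.

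Both line bundles in (3) are given by the column spaces of the $T_i$ at $s=1/\theta$. Consider the rational section which is $(v,1)^t$ in the trivialization over $U_1$. On $U_1$, it has no zero, and its only pole is one of order $p$ at $b_\infty$. In the trivialization over $U_0$, it is
\[
g\,(v,1)^t=(u(1-x),\,1-x/\theta)^t.
\]
This is regular and non-zero at $b_1$ and has a simple zero at $b_\theta$. So the degree is $1-p$.

For (4), take $h^{-1}(e_1\otimes e_2-e_2\otimes e_1)$, where $e_1,e_2$ is the standard basis. It is fixed because $\iota^*T_0=T_0$ and $\lambda\,\iota(\lambda)\det T_0=\sigma(h)/h$. It is regular because $\det g=1-s$, and the poles of $h^{-1}$ are allowed by the twists at $P$ and $\bar P$.
\end{proof}

For a field $\Omega\supset K$ and $c\in C(\Omega)$, let $\sE_c$ be the induced bundle on $B_\Omega=B\otimes_K\Omega$.

\begin{lem}\label{lem:neg}
Let $t_2,\dots,t_m\in C(\Omega)$ be non-special points and let $\mathcal I$ be a line bundle of negative degree on $B_\Omega$. Then $H^0(B_\Omega,\mathcal I\otimes\sE_{t_2}\otimes\dots\otimes\sE_{t_m})=0$.
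\end{lem}
\begin{proof}
For non-special $c$, we have $\Fr^*\sE_c=(\sigma^*\sE)_{c^{(1)}}\cong\sE_{c^{(1)}}$. A non-zero section would thus embed $\mathcal I^{-p^n}$ in $\bigotimes_j\sE_{t_j^{(n)}}$ for every $n\geq 0$. But the latter bundles lie in a bounded family, so the degrees of their line subsheaves are bounded above.
\end{proof}

\section{A threefold with infinite torsion}\label{sec:inf}

\subsection{Construction}
Let $S$ be the perfection of $B$ and let $\Spec(A)=C\setminus\{o,\bar o\}$. We write $\pi$ for the projections $B\times C\to B$ and $S\times C\to S$. Put $\sE'=\sE+\tau\sE$, which is a vector bundle by Proposition~\ref{prop:shtuka}(1). For $e\gg0$, consider the vector bundles
\[
V=\pi_*\sE(eB_o)\ \subset\ V'=\pi_*\sE'(eB_o)
\]
on $B$. The operator $\tau$ maps $V$ to $V'$. Inside the total space of the dual of $V'$, we define the closed subgroup scheme
\begin{equation}\label{eqn:X}
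X=\{\phi\colon V'\to\sO\ \mid\ \phi(\tau \nu)=\phi(\nu)^p\text{ for all }\nu\in V\}.
\end{equation}
The linear map $\Fr^*V\to V'$ induced by $\tau$ is injective. Its cokernel is locally free of rank two by Proposition~\ref{prop:shtuka}(1). By the Jacobian criterion, $X\to B$ is smooth of relative dimension two. So $X$ is a smooth quasi-projective threefold over $K$.

Let $G\to S$ be the perfection of $X\to B$. It has the same \'etale coverings as $X$. On $S\times C$, the map $\sigma$ is invertible, so the bundles $\tau^n\sE$ are defined for all $n\in\Z$. We let
\[
\sM=\sum_{n\in\Z}\tau^n\sE,\qquad M=\pi_*\sM .
\]
Then $M$ is a module over the twisted Laurent polynomial ring $\sD=\sO_S[\tau^{\pm1}]$, with a commuting action of $A$.

\begin{lem}\label{lem:M}
The sheaf $M$ is flat over $\sO_S\otimes A$. On every affine open subset of $S$, it is a finitely generated projective $\sD$-module. For a perfect $\sO_S$-algebra $R$, we have $G(R)={\rm Hom}_{\sD}(M,R)$, where $\tau$ acts on $R$ by $\Fr$.
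\end{lem}
\begin{proof}
The bundles $\tau^n\sE$ and $\tau^{n+1}\sE$ differ only over $o,\bar o,z^{(n)},\bar z^{(n)}$. By Proposition~\ref{prop:shtuka}(1), the stalks of the $\tau^n\sE$ at any given point form a monotone sequence. Hence $\sM$ is flat, and the sequence
\begin{equation}\label{eqn:tel}
0\to\bigoplus_{n\in\Z}\tau^n\sE\to\bigoplus_{n\in\Z}\tau^n\sE'\to\sM\to0
\end{equation}
is exact, where the first map is the difference of the inclusions of $\tau^n\sE$ in $\tau^n\sE'$ and $\tau^{n-1}\sE'$. By Proposition~\ref{prop:shtuka}(2), $\sM$ is the direct image of its restriction to $S\times\Spec(A)$. So $M$ is flat over $\sO_S\otimes A$, we have $R^1\pi_*\sM=0$, and twisting by $eB_o$ does not change $\sM$.

We twist \eqref{eqn:tel} by $eB_o$ and apply $\pi_*$. For $e\gg0$, we find that $M$ is the quotient of $\sD\otimes V'$ by the relations $\tau\otimes \nu=1\otimes\tau \nu$ for $\nu\in V$. This gives finite generation and the description of $G$. For $e\ll0$, we obtain the exact sequence
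\[
0\to M\to\sD\otimes R^1\pi_*\sE(eB_o)\to\sD\otimes R^1\pi_*\sE'(eB_o)\to0 .
\]
The two sheaves $R^1\pi_*$ are locally free, so $M$ is projective on affine open subsets.
\end{proof}

It follows that $A$ acts on $G$. Moreover, over an affine open subset of $S$, the group $G$ is a direct factor of the perfection of some $\mathbb G_a^n$. In particular, its fibres are geometrically connected, and $X$ is geometrically integral.

\subsection{Multi-additive characters}
Let $m\ge1$ and let $G^m$ be the $m$-th fibre power of $G$ over $S$. We let $Q_m\subset H^1(G^m,\Z/p)$ be the group of classes which are additive in each variable. For the first variable, this means that $\beta(x+x',\dots)=\beta(x,\dots)+\beta(x',\dots)$ in $H^1(G^{m+1},\Z/p)$, where substitution denotes pull-back.

The group $Q_m$ is a module over the regular domain $A_m=A^{\otimes m}$. Let $N$ be the $m$-th tensor power of $M$ over $\sO_S$, with the diagonal action of $\tau$. It is flat over $\sO_S\otimes A_m$.

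\begin{lem}\label{lem:AS}
There is an $A_m$-linear isomorphism $Q_m\cong H^0(S,N/(\tau-1)N)$, the quotient being taken in Zariski sheaves. Moreover, $\tau-1$ is injective on $N$.
\end{lem}
\begin{proof}
A section $\nu_1\otimes\dots\otimes \nu_m$ of $N$ defines the function $\prod_i\phi_i(\nu_i)$ on $G^m$, and $\tau$ corresponds to the $p$-th power. We map a section to the Artin--Schreier class of its function. Multi-additive classes vanish on the zero section, and torsors trivialized along that section have no automorphisms. Such classes therefore glue, and we can work over an affine open $\Spec(R)\subset S$. The construction is functorial in the $\sD$-module $M$, so by Lemma~\ref{lem:M} we can assume that $M$ is free.

Now $\sO(G^m)=R[x_{ij}^{1/p^\infty}]$, and $N$ is the space of multi-additive functions. It has the basis $\prod_{i=1}^m x_{ij_i}^{p^{n_i}}$ with $n_i\in\Z$, which shows that $\tau-1$ is injective. A class vanishing on the zero section has a unique \emph{reduced} representative, that is, a polynomial $f\in R[x_{ij}]$ none of whose monomials is a $p$-th power. If $f$ is reduced, so is $f(x+x',\dots)-f(x,\dots)-f(x',\dots)$. Hence the class is multi-additive if and only if $f\in N$. Finally, every element of $N$ is congruent modulo $(\tau-1)N$ to a reduced one. This proves the lemma.
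\end{proof}

Let $\sN$ be the bundle on $B\times C^m$ obtained as the tensor product of the $m$ pull-backs of $\sE$. Where no coordinate is special, $N$ is given by the pull-back of $\sN$ to $S\times\Spec(A_m)$.

\begin{lem}\label{lem:torsion}
We have $H^0(S,N)=0$, and $Q_m\cong H^1(S,N)^\tau$ is a torsion $A_m$-module.
\end{lem}
\begin{proof}
Let $\Omega=K(C^m)$, on which $\sigma$ acts as an automorphism. On $B_\Omega$, the map $\tau^n$ identifies $\sN\otimes_{\sO_B}\sO_B^{1/p^n}$ with $\sN$. Hence
\begin{equation}\label{eqn:lim}
H^i(S,N)\otimes_{K\otimes A_m}\Omega=\varinjlim_{\tau}H^i(B_\Omega,\sN).
\end{equation}

We first show that $H^0(B_\Omega,\sN)=0$. Let $\Omega'=K(C^{m-1})$ be the function field of the last $m-1$ factors. Let $\sW$ be the direct image of $\sN$ under $B\times_KC_{\Omega'}\to C_{\Omega'}$. It is a vector bundle, say of rank $\rho$, with generic fibre $H^0(B_\Omega,\sN)$. The operator $\tau$ is injective on this space, hence bijective. So $\det\tau$ is a non-zero rational map from $\sigma^*\det\sW$ to $\det\sW$. These line bundles have the same degree, and the divisor of $\det\tau$ has degree zero.

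By Proposition~\ref{prop:shtuka}(2), the order of $\det\tau$ is at least $\rho/2$ at $o$ and at least $-\rho/2$ at $\bar o$. By Proposition~\ref{prop:shtuka}(3) and Lemma~\ref{lem:neg}, we have $\tau\sW\subset\sW(-z)$ near $z$ and $(\tau\sW)(-\bar z)\subset\sW(-\bar z)$ near $\bar z$. So the order is at least $\rho$ at $z$ and non-negative at $\bar z$. It is also non-negative at all other points. Adding up, we get $\rho=0$. By \eqref{eqn:lim} and flatness, $H^0(S,N)=0$. Lemma~\ref{lem:AS} now gives $Q_m\cong H^1(S,N)^\tau$.

Next, let $R\subset\Omega$ be the local ring along $\{o\}\times C^{m-1}$, with a uniformizer $\varpi$ fixed by $\sigma$. The image $L$ of $H^1(B\otimes_KR,\sN)$ is an $R$-lattice in $H^1(B_\Omega,\sN)$, and $\tau^2L\subset\varpi L$ by Proposition~\ref{prop:shtuka}(2). Hence $H^1(B_\Omega,\sN)^\tau=0$.

By \eqref{eqn:lim}, the annihilator $I\subset K\otimes A_m$ of any element of $H^1(S,N)^\tau$ is thus non-zero. It is also stable under $\sigma$. Choose $0\ne f=\sum_i \alpha_i\otimes a_i\in I$ with as few terms as possible and with $\alpha_1=1$. Then $f-\sigma(f)$ has fewer terms, so it is zero. Therefore $f\in A_m$, which completes the proof.
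\end{proof}

\begin{lem}\label{lem:ass}
A prime $\mathfrak p\subset A_m$ is associated to $Q_m$ if and only if it has height one and $H^0(S,N\otimes_{A_m}\kappa(\mathfrak p))^\tau\ne0$.
\end{lem}
\begin{proof}
The zero ideal is not associated, by Lemma~\ref{lem:torsion}. For $0\neq f\in (A_m)_{\mathfrak p}$, flatness and the same lemma identify the kernel of $f$ on $(Q_m)_{\mathfrak p}$ with $H^0(S,N_{\mathfrak p}/f)^\tau$. If $\mathfrak p$ has height one, take $f$ to be a uniformizer. Otherwise, choose a regular sequence $f,f'$ in the maximal ideal of $(A_m)_{\mathfrak p}$. Then $f'$ is injective on $N_{\mathfrak p}/f$, so $\mathfrak p$ is not associated.
\end{proof}

We now prove the main result of the section.

\begin{prop}\label{prop:Q}
\begin{enumerate}
\item There exists $\beta\in Q_2$ whose annihilator is the kernel of the map $A\otimes A\to A$, $a\otimes b\mapsto a\,\iota(b)$.
\item We have $Q_m=0$ for all $m\ge3$.
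\end{enumerate}
\end{prop}
\begin{proof}
Part (1) follows from Proposition~\ref{prop:shtuka}(4) and Lemma~\ref{lem:ass}.

Suppose that $m\geq3$ and $Q_m\ne0$. By Lemma~\ref{lem:ass}, there are a prime of height one, with residue field $\kappa$, and a non-zero $\xi\in H^0(S,N\otimes_{A_m}\kappa)^\tau$. Let $t_1,\dots,t_m\in C(\kappa)$ be the tautological points and put $s_i=s(t_i)$. The field $\kappa$ has transcendence degree $m-1$. So if one $s_j$ is algebraic over $\F_p$, the others are algebraically independent. If none is algebraic, at most one pair is algebraically dependent. Since $m\ge3$, we can renumber so that
\begin{equation}\label{eqn:generic}
s_1\text{ is transcendental over }\F_p(s_j)\text{ for every }j\ne1 .
\end{equation}

The ring $R=K\otimes\kappa$ is a localization of a smooth $K$-algebra, with the automorphism $\sigma=\Fr\otimes 1$. Let $\Omega$ be its total ring of fractions. No $t_i$ is special at a generic point of $\Spec(R)$. By flatness, $\xi$ is therefore a non-zero section of $\sN$ over $S\otimes_K\Omega$. It is defined over $B\otimes_K\Omega$ because $\xi=\tau^n\xi$ for all $n$. Since $R^\sigma=\kappa$ is a field, $\sigma$ permutes the components of $\Spec(R)$ transitively. So $\xi$ is non-zero over each of them.

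The locus $t_1=z$ in $\Spec(R)$ is the non-empty divisor $\Spec(K\otimes_{\F_p(C)}\kappa)$. Let $D_0$ be one of its components, with the reduced structure, and put $D_n=(\sigma^n)^*D_0$ for $n\in\Z$. These prime divisors are distinct, because $t_1=z^{(n)}$ on $D_n$. For $j\neq1$, the point $t_j$ is not special at the generic point of $D_n$. Otherwise we would have $s_j=s_1^{p^i}$ for some $i\in\Z$ in a field containing $\kappa$, contrary to \eqref{eqn:generic}.

Let $\mu_n$ be the order of $\xi$ along $B\times_KD_n$. It is zero for all but finitely many $n$. For $n\ne0$, the map $\tau\colon\sigma^*\sN\to\sN$ is an isomorphism at the generic point of $B\times_KD_n$, so $\xi=\tau\xi$ gives $\mu_n=\mu_{n-1}$. It follows that $\mu_{-1}=\mu_0=0$. Thus $\xi$ restricts to a non-zero section over $B\otimes_KK(D_0)$, and this section lies in the image of $\tau$. That image is $\mathcal I\otimes\sE_{t_2}\otimes\dots\otimes\sE_{t_m}$, where $\deg\mathcal I=1-p$ by Proposition~\ref{prop:shtuka}(3). This contradicts Lemma~\ref{lem:neg}.
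\end{proof}

\subsection{Proof of Theorem~\ref{thm:B} and Corollary~\ref{cor:C}}
Let $X$ be as in \eqref{eqn:X}. The zero section gives $\pi_1^{\ab}(X)=\pi_1^{\ab}(B)\oplus\Gamma$. The Pontryagin dual $\Gamma^\vee$ is the group of classes in $H^1(G,\Q/\Z)$ which vanish on the zero section. For a class or a function $\psi$ on $G$, we define its $m$-th difference on $G^m$ by
\[
\Delta^m\psi(x_1,\dots,x_m)=\sum_{I\subset\{1,\dots,m\}}(-1)^{m-|I|}\,\psi\Big(\sum_{i\in I}x_i\Big).
\]
If $\Delta^{m+1}\psi=0$, then $\Delta^m\psi$ is multi-additive.

\smallskip
\emph{The group $\Gamma$ is infinite.} Take $\beta$ as in Proposition~\ref{prop:Q}(1), so that $\beta(ax,y)=\beta(x,\iota(a)y)$. Let $\beta'(x,y)=\beta(y,x)$, and let $A$ act on $Q_2$ through the first variable. The classes $\chi_a(x)=\beta(ax,x)$ define an additive map $A\to\Gamma^\vee[p]$, and
\[
\Delta^2\chi_a=a\beta+\iota(a)\beta'.
\]
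If $\chi_a=\chi_b=0$, then $(a\,\iota(b)-b\,\iota(a))\beta=0$, and hence $a\,\iota(b)=b\,\iota(a)$. So the kernel of $a\mapsto\chi_a$ lies in a line of the two-dimensional $\F_p(s)$-vector space $\F_p(C)$. Such a line meets $A$ in a subgroup of infinite index. Therefore $\Gamma^\vee[p]$ is infinite.

\smallskip
\emph{The group $\Gamma$ has finite exponent.} Fix a non-empty affine open $U\subset S$. Since $G^m$ is normal and irreducible, the vanishing of a character can be checked over $U$, where $G$ is a direct factor of the perfection of $\mathbb G_a^n$. By homotopy invariance, $\Gamma^\vee$ has no prime to $p$-torsion.

Let $\psi\in\Gamma^\vee$. Its pull-back to $\mathbb G_{a,U}^n$ is the class of a truncated Witt vector $f$ of polynomials. Witt addition is weighted homogeneous, so the components of the Witt vector $\Delta^mf$ have degrees bounded independently of $m$. They vanish whenever some $x_i$ is zero, so each of their monomials has degree at least $m$. Hence $\Delta^m\psi=0$ for $m\gg0$.

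A multi-additive class is killed by $p$, because $G$ is, and so it lies in $Q_m$. By Proposition~\ref{prop:Q}(2) and descending induction, we get $\Delta^3\psi=0$. Thus $\Delta^2\psi\in Q_2$, and induction on $q$ gives
\[
\psi(qx)=q\,\psi(x)+\binom q2\Delta^2\psi(x,x).
\]
Take $q=p$ if $p$ is odd and $q=4$ if $p=2$. Then the left side and the last term vanish. We conclude that $q\psi=0$, and so $q\Gamma=0$.

\smallskip
\emph{Regular functions are constant.} Let $f$ be a regular function on $G$. As above, $\Delta^mf=0$ for $m\gg0$. If $m\ge1$ and $\Delta^{m+1}f=0$, then $\Delta^mf$ is a global section of $N$, so it vanishes by Lemma~\ref{lem:torsion}. Hence $\Delta^1f=0$ and $f$ comes from $S$. This shows that $H^0(X,\sO_X)=K$. Since $\Gamma^\vee[p]$ meets $H^1(K,\Z/p)$ trivially, it injects into $H^1(X_{\bar K},\Z/p)$. This proves Corollary~\ref{cor:C}.

\smallskip
Finally, the group scheme $X\to B$ is defined over $k^{1/p^n}$ for some $n$, and this field is isomorphic to $k$. Purely inseparable base change does not affect fundamental groups, so we obtain Theorem~\ref{thm:B} for $d=3$. For $d>3$, we take the product with $\mathbb P^{d-3}$. \qed

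\end{document}
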